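\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\Aaff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\Vf}{\mathfrak{V}}
\newcommand{\Hf}{\mathfrak{H}}
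\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\Kup}{\mathsf{K}}
\newcommand{\Hup}{\mathsf{H}}
\newcommand{\Klog}{\mathsf{K}^{\log}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Rder}{\mathbf{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\LogOb}{\mathrm{LogOb}}
\newcommand{\olM}{\overline{M}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Tangent curves and horizontal sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the virtual push-forward formula of Barrott and Nabijou, which expresses the virtual class of rational curves maximally tangent to a degenerate hypersurface as an Euler class on the space of ordinary stable maps. A line bundle on a one-marked nodal curve of genus zero carries a unique logarithmic connection, and we show that a curve is maximally tangent precisely when the equation of the hypersurface is horizontal. This identifies the obstruction bundle explicitly, removes one of the two original hypotheses, and applies to every fibre of the degeneration. On a smooth fibre it recovers the local/logarithmic correspondence.
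\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent On a smooth rational curve, maximal tangency is a linear differential equation. Put the marking at infinity. The equation of a hypersurface pulls back to a polynomial, and the curve is maximally tangent at the marking if and only if the derivative of this polynomial vanishes.

In this paper we observe that the same equation makes sense on nodal curves, where it cuts out exactly the logarithmic maps. We use this to give a direct proof of the virtual push-forward formula for hypersurface degenerations \cite[Theorem~B]{BN}.

\subsection{Virtual push-forward formula (\S\ref{sec: pushforward})}\label{sec: intro statement}
Let $X$ be a smooth projective variety and let $Z\subseteq X\times\Aaff^1$ be a smooth divisor containing no fibre of the projection to $\Aaff^1$. The hypersurface $D=Z_0$ may be singular. Write $\Xcal$ for $X\times\Aaff^1$ with the divisorial logarithmic structure of $Z$, and $\Xcal_t$ for $X\times\{t\}$ with the restricted logarithmic structure.

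Fix a curve class $\beta$ and put $\alpha=D\cdot\beta$. Let $\Kup(X)$ be the space of genus zero stable maps of class $\beta$ with one marking $x$, with universal curve $\pi$ and universal map $f$. Let $\Klog(\Xcal_t)$ be the corresponding space of logarithmic stable maps with tangency $\alpha$ at $x$. Forgetting the logarithmic structures, or else the map, gives morphisms
\[ \iota\colon\Klog(\Xcal_t)\to\Kup(X),\qquad \varphi\colon\Klog(\Xcal_t)\to\Log\Mf, \]
where $\Mf=\Mf_{0,1}$ is the stack of prestable curves and $\Log\Mf$ is the stack of logarithmic curves. Although $\Xcal_t$ need not be logarithmically smooth, Barrott and Nabijou equip $\Klog(\Xcal_t)$ with a virtual class, recalled in \S\ref{sec: virtual classes}. They also introduce the K-theory class
\[ \LogOb=\varphi^\star\TT_{\Log\Mf|\Mf}+\OO, \]
where $\TT$ denotes the tangent complex.

\begin{introthm}[Theorem~\ref{thm: pushforward} and Proposition~\ref{prop: LogOb}]\label{thm: A}
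Suppose that $\OO_X(D)$ is convex. Then
\[ F=\pi_\star\big(f^\star\OO_X(D)\otimes\omega_\pi(x)\big) \]
is a vector bundle of rank $\alpha$ on $\Kup(X)$, and for every $t\in\Aaff^1$ we have:
\begin{equation}\label{eqn: main}
\iota_\star[\Klog(\Xcal_t)]^{\virt}=\e(F)\cap[\Kup(X)]^{\virt}.
\end{equation}
Moreover $F+\LogOb=\pi_\star f^\star\OO_X(D)$ in K-theory, and hence:
\begin{equation}\label{eqn: Euler}
\e(F)\cdot\e(\LogOb)=\e\big(\pi_\star f^\star\OO_X(D)\big).
\end{equation}
\end{introthm}

As in the calculations of \cite[\S5]{BN}, the Euler class of a difference of bundles $A-B$ is the ratio $\e(A)/\e(B)$. When $\e(B)$ is not invertible, \eqref{eqn: Euler} is read with the denominator cleared.

\subsection{Tangency as a differential equation (\S\S\ref{sec: connection}--\ref{sec: log maps})}
Let $\Vf$ be the smooth stack of tuples $(C,x,L,s)$, in which $(C,x)$ is a prestable curve of genus zero, $L$ is a nef line bundle of degree $\alpha$, and $s$ is a section of $L$. This is an open substack of the stack of maps to $\Acal=[\Aaff^1/\Gm]$. Since $\omega_C(x)$ has no cohomology, there is a unique connection:
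\[ \nabla\colon L\to L\otimes\omega_C(x). \]

\begin{introthm}[Proposition~\ref{prop: regular} and Theorem~\ref{thm: zero locus}]\label{thm: B}
The equation $\nabla s=0$ defines a regular embedding $\Hf\subseteq\Vf$ of codimension $\alpha$. The stack of fine logarithmic maps to $\Acal$ lying over $\Vf$ is isomorphic to $\Hf$.
\end{introthm}

The proof consists of a dimension count and one toric chart. Both halves of Theorem~\ref{thm: A} are then read off from $\Hf$: its fundamental class gives \eqref{eqn: main}, and its tangent complex gives \eqref{eqn: Euler}.

\subsection{Relation to work of Barrott--Nabijou}\label{sec: relation BN}
In \cite{BN} the existence of a bundle satisfying \eqref{eqn: main} and \eqref{eqn: Euler} is obtained for $t=0$, under the further hypothesis that every rational curve of class at most $\beta$ not contained in $D$ meets $D$ at least twice. That hypothesis is used to identify $\Klog(\Xcal_0)$ with $\Kup(D)$, by extending logarithmic structures over square-zero thickenings. The obstruction theory is then transferred from $\Log\Mf$ to $\Mf$. A bundle on $\Kup(D)$ is extracted using two applications of the octahedral axiom and a series of amplitude estimates, and must finally be extended to $\Kup(X)$. None of these steps is needed here, because the bundle and its section are written down on $\Kup(X)$ at the outset. We take only definitions from \cite{BN}. Their intermediate Theorem~C becomes a consequence (Corollary~\ref{cor: POT}).

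One point of convention needs care. Barrott and Nabijou compute $\LogOb$ from the monoid generated by the tropical edge lengths and offsets. They state that this monoid is saturated \cite[\S4.2]{BN}, but this can fail (Remark~\ref{rmk: saturation}). We therefore distinguish between fine and saturated logarithmic maps. Formula \eqref{eqn: main} is proved for both. The class $\LogOb$ is always formed using the unsaturated monoids, so that it is the class computed in \cite{BN}.

\subsection{Relation to other work}
The idea of imposing tangency by differentiating the equation of the hypersurface is due to Gathmann \cite{Gathmann}. He differentiates repeatedly at the marking, and the resulting zero loci contain additional boundary components. We differentiate once, along the whole curve, and no such components appear.

For a smooth divisor, \eqref{eqn: main} is equivalent to the marked form of the local/logarithmic correspondence of van Garrel--Graber--Ruddat \cite{vGGR}; this form was observed by Fan--Wu and Tseng--You (see the introduction to \cite{NR}). Together with conservation of number, their theorem offers another route to \eqref{eqn: main}. That route rests on the degeneration formula, vanishing theorems for its terms and a local curve calculation, and it does not address $\LogOb$. We obtain the correspondence as a consequence instead (Corollary~\ref{cor: local log}). For plane cubics, one of the central fibre contributions was related to a local invariant in \cite{vGNS}.

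Working over the universal target $\Acal$ is a standard technique \cite{ACW,AMW,AW}. The monoid in \S\ref{sec: chart} is that of \cite{Chen,GS} before saturation, and Lemma~\ref{lem: constant} is a special case of the analysis in \cite{RW}. Lemma~\ref{lem: connection} is Atiyah's classical argument \cite{Atiyah}. The new ingredient is the use of this connection to cut out the moduli space.

\subsection{Logarithmic background}\label{sec: background}
Monoids are written additively, and $\varepsilon\colon M_S\to\OO_S$ is the structure map of a fine logarithmic scheme $S$. A section $a$ of $\olM_S^{\gp}$ determines a line bundle $\OO(a)$, whose trivialisations correspond to the lifts $\tilde a$ of $a$ to $M_S^{\gp}$. If $a$ lies in $\olM_S$ then $\OO(a)$ has a section $s_a$, equal to $\varepsilon(\tilde a)$ in the trivialisation $\tilde a$. Logarithmic morphisms $S\to\Acal$ are the same as sections $a$ of $\olM_S$, the underlying morphism being $(\OO(a),s_a)$ \cite[Proposition~5.17]{Olsson}.

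A logarithmic curve over $S$ is the pullback of the universal curve along a logarithmic morphism $S\to\Mf$. Over a geometric point, a section $a$ of $\olM_C^{\gp}$ is a piecewise-linear function on the dual graph, with values in $\olM_S^{\gp}$ and integer slopes. It lies in $\olM_C$ if and only if its values at the vertices lie in $\olM_S$ and its slope along the marking leg is non-negative. The degree of $\OO(a)$ on a component is the sum of the outgoing slopes at the corresponding vertex. See \cite[\S1.4]{GS} and \cite[\S2.4]{RSW}.

\subsection{Conventions}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. A \emph{curve} is always prestable of genus zero with one marking $x$, and a line bundle is \emph{nef} if it has non-negative degree on every component. Chow groups are those of \cite{Kresch} with rational coefficients; when forming them we restrict to sufficiently large open substacks of finite type. Pullbacks of bundles and complexes are often suppressed.

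\section{The canonical connection}\label{sec: connection}

\noindent In this section we fix an integer $\alpha\geq0$. No target variety or logarithmic structure is involved.

\subsection{Construction}
For a family of curves $\pi\colon C\to S$, let $\dd$ be the composite $\OO_C\to\Omega_{C|S}\to\omega_\pi(x)$. A \emph{connection} on a line bundle $L$ is an $\OO_S$-linear map $\nabla\colon L\to L\otimes\omega_\pi(x)$ satisfying $\nabla(gs)=g\nabla s+s\otimes\dd g$.

\begin{lemma}\label{lem: connection}
Every line bundle on $C$ has a unique connection. Its formation commutes with base change.
\end{lemma}

\begin{proof}
On each fibre $\OO(-x)$ has no cohomology, so by Serre duality neither does $\omega(x)$. Hence $\Rder\pi_\star\omega_\pi(x)=0$. Connections exist wherever $L$ is trivial, and they form a torsor under $\omega_\pi(x)$. There is therefore exactly one over each affine open subset of $S$. Uniqueness gives both gluing and base change.
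\end{proof}

Let $\Pf$ be the stack of curves equipped with a nef line bundle $L$ of degree $\alpha$. It is open in the Picard stack of the universal curve, so it is smooth over $\Mf$ with
\begin{equation}\label{eqn: Picard tangent}
\TT_{\Pf|\Mf}=\Rder\pi_\star\OO[1]=\OO[1].
\end{equation}
On $\Pf$ we define:
\[ V=\pi_\star L,\qquad F=\pi_\star\big(L\otimes\omega_\pi(x)\big). \]
A line bundle on a curve is determined by its degrees on the components, so on each fibre $L$ is represented by an effective divisor in the smooth locus. Thus $L$ and $L\otimes\omega(x)$ contain $\OO$ and $\omega(x)$ as subsheaves of colength $\alpha$, and have no $H^1$. It follows that $V$ and $F$ are vector bundles of ranks $\alpha+1$ and $\alpha$, compatible with base change.

\begin{definition}
Let $\Vf$ be the total space of $V$, and let $s$ be the universal section of $L$. The \emph{horizontal locus} $\Hf\subseteq\Vf$ is the zero locus of the section $\nabla s$ of $F$.
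\end{definition}

\subsection{The horizontal locus}
Write $\Hf^\circ\subseteq\Hf$ for the open substack where the curve is smooth. Such a curve is $(\PP^1_z,\infty)$, with $L=\OO(\alpha x)$. By uniqueness $\nabla$ is the exterior derivative, and $V\to F$ is the map
\[ \frac{\dd}{\dd z}\colon\Bbbk[z]_{\leq\alpha}\longrightarrow\Bbbk[z]_{\leq\alpha-1}. \]
This is surjective with kernel the constants. Hence $\Hf^\circ$ is the line subbundle of $V$ consisting of sections which vanish to order $\alpha$ at $x$.

\begin{proposition}\label{prop: regular}
The section $\nabla s$ is regular, $\Hf$ is reduced, and $\Hf^\circ$ is dense in $\Hf$.
\end{proposition}

\begin{proof}
For a local generator $\tau$ of $L$, write $\nabla\tau=\tau\otimes\eta$. The residue of $\eta$ at $x$ does not depend on $\tau$, and defines a regular function on $\Pf$. It equals $-\alpha$ on smooth curves, where we may take $\tau=z^\alpha$, and hence it equals $-\alpha$ everywhere.

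Let $s=g\tau$ be a horizontal section on a single curve. On any component where $s$ is not identically zero we have $\dd g/g=-\eta$. Since the characteristic is zero, at every point $p$ of this component other than a node we obtain:
\begin{equation}\label{eqn: orders}
\ord_p(s)=-\res_p(\eta)=\begin{cases}\alpha&\text{if }p=x,\\0&\text{if }p\neq x.\end{cases}
\end{equation}

Suppose that the curve has $r\geq1$ nodes. Choose a smooth point on each of the $r$ components not containing $x$. By \eqref{eqn: orders}, a horizontal section vanishing at these points vanishes on these components. On the remaining component it then vanishes at a node, and also to order $\alpha$ at $x$. Since $L$ has degree at most $\alpha$ there, the section is zero. The space of horizontal sections therefore has dimension at most $r$.

Curves with $r$ nodes have codimension $r$ in $\Pf$, so $\dim(\Hf\setminus\Hf^\circ)\leq\dim\Pf$. On the other hand $\Hf$ is locally defined by $\alpha$ equations in $\Vf$, so each of its components has dimension at least
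\[ \dim\Vf-\alpha=\dim\Pf+1. \]
Thus $\Hf^\circ$ is dense and $\Hf$ has pure codimension $\alpha$. Since $\Vf$ is smooth, the section is regular and $\Hf$ is Cohen--Macaulay. Being generically smooth, $\Hf$ is reduced.
\end{proof}

\section{Logarithmic maps to the universal target}\label{sec: log maps}

\noindent Let $\Lf$ be the moduli problem which assigns to a fine logarithmic scheme $S$ the logarithmic curves $C\to S$ equipped with a section $a$ of $\olM_C$, such that $\OO(a)$ is nef of degree $\alpha$ on every fibre. Such a section is a logarithmic map to $\Acal$, necessarily of tangency $\alpha$ at $x$. This problem is represented by an algebraic stack with a fine logarithmic structure \cite[\S1]{Wise}. Its saturation $\Lf^{\sat}$ represents the same problem on fine and saturated logarithmic schemes.

A section of $\olM_C$ extends uniquely over any strict nilpotent thickening. Hence $\Lf\to\Mf$ is logarithmically \'etale, which by \cite[Theorem~4.6]{Olsson} means that
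\begin{equation}\label{eqn: etale}
\Lf\to\Log\Mf\quad\text{is \'etale,}
\end{equation}
and likewise for $\Lf^{\sat}$. In this section we determine the forgetful morphism $\Lf\to\Vf$ given by $a\mapsto(\OO(a),s_a)$.

\subsection{A toric chart}\label{sec: chart}

\begin{lemma}\label{lem: constant}
For a logarithmic curve $\pi\colon C\to S$ we have $\pi_\star M_C^{\gp}=M_S^{\gp}$.
\end{lemma}

\begin{proof}
The natural map is injective, as it is injective on units and on ghost sheaves. Let $\gamma$ be a section of $M_C^{\gp}$, with image $\bar\gamma$ in $\olM_C^{\gp}$. Since $\OO(\bar\gamma)$ is trivial, the outgoing slopes of $\bar\gamma$ sum to zero at each vertex of each geometric fibre. The dual graph is a tree with one leg, so by induction from the leaves all slopes vanish. Thus $\bar\gamma$ is a section of $\pi^{-1}\olM_S^{\gp}$, and it descends to $S$ because $\pi$ is proper with connected geometric fibres. Locally on $S$, then, $\gamma$ differs from a section of $M_S^{\gp}$ by a unit on $C$, and $\pi_\star\OO_C^\times=\OO_S^\times$.
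\end{proof}

Fix a $\Bbbk$-point $(C_0,x,L_0)$ of $\Pf$ and let $E$ be the set of edges of its dual tree. Write $e<v$ if the edge $e$ separates the vertex $v$ from the marking, and let $\alpha_e$ be the total degree of $L_0$ on the components $v$ with $e<v$.

Choose a smooth chart $U\to\Mf$ through $C_0$, with universal curve $C\to U$. After passing to an \'etale neighbourhood we have the following data:
\begin{itemize}
\item smoothing parameters $t_e$ for the nodes, defining a strict smooth morphism $U\to\Aaff^E$;
\item Cartier divisors $C_e\subseteq C$, where $C_e$ is the part of $C|_{t_e=0}$ separated from $x$ by the node $e$;
\item sections $p_v\colon U\to C$ through the components of $C_0$, which avoid the nodes and the marking, and together meet every component of every fibre.
\end{itemize}
We may assume that $p_v^\star C_e$ is $\{t_e=0\}$ if $e<v$ and is empty otherwise. The line bundle
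\[ L=\OO_C\Big(\alpha x-\sum_{e}\alpha_eC_e\Big) \]
has the same degrees as $L_0$ on the components of $C_0$. After shrinking $U$ it defines a morphism $U\to\Pf$ through our chosen point. This morphism is smooth: $U\to\Mf$ is smooth, and isomorphisms of line bundles extend over nilpotent thickenings of an affine base because $\mathrm{R}^1\pi_\star\OO=0$. We use a subscript $U$ for base change along $U\to\Pf$.

The divisor defining $L$ is supported on the logarithmic boundary of $C$, so $L=\OO(b)$ for a section $b$ of $\olM_C^{\gp}$ with slope $\alpha$ along the leg. Let $l_e$ be the section of $M_U$ given by $t_e$. Then $p_v^\star b$ has the lift $-\sum_{e<v}\alpha_el_e$, which trivialises $p_v^\star L$. Let
\[ Q\subseteq\Z\gamma\oplus\bigoplus_{e}\Z l_e \]
be the submonoid generated by the $l_e$ and the elements $c_v=\gamma-\sum_{e<v}\alpha_el_e$.

\begin{proposition}\label{prop: chart}
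We have $\Lf_U=U\times_{\Aaff^E}\Spec\Bbbk[Q]$. In the above trivialisation of $p_v^\star L$, the universal section satisfies $p_v^\star s_a=\varepsilon(c_v)$.
\end{proposition}

\begin{proof}
We compare the functors of points on fine logarithmic schemes $S$ over $U$. A point of $\Lf_U$ is a section $a$ of $\olM_{C_S}$ together with an isomorphism $\OO(a)\cong\OO(b)$. Such an isomorphism is a lift $\gamma$ of $a-b$ to $M_{C_S}^{\gp}$, and $\gamma$ determines $a$. By Lemma~\ref{lem: constant}, a point of $\Lf_U$ is therefore a section $\gamma$ of $M_S^{\gp}$ such that $b+\bar\gamma$ lies in $\olM_{C_S}$.

By \S\ref{sec: background} this condition may be tested along the sections $p_v$, where it says that every $c_v$ lies in $M_S$. So a point of $\Lf_U$ is an extension of the given map $\N^E\to\Gamma(S,M_S)$ to $Q$, which is the first claim. The second holds because the trivialisation of $p_v^\star\OO(b)$ corresponds, under $\gamma$, to the trivialisation of $p_v^\star\OO(a)$ given by the lift $c_v$.
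\end{proof}

\subsection{Identification with the horizontal locus}

\begin{theorem}\label{thm: zero locus}
The morphism $\Lf\to\Vf$ is an isomorphism onto $\Hf$. The morphism $\Lf^{\sat}\to\Hf$ is finite and birational.
\end{theorem}

\begin{proof}
Both claims may be checked over the charts $U$. By Proposition~\ref{prop: chart}, $\Lf_U$ is affine over $U$ with algebra generated by the functions $\varepsilon(c_v)$. These are the pullbacks of the linear functions $s\mapsto p_v^\star s$ on $\Vf_U$. Hence $\Lf_U\to\Vf_U$ is a closed embedding.

Since $\Lf_U$ is smooth over the integral scheme $\Spec\Bbbk[Q]$, it is reduced and the preimage of the dense torus is dense. On this preimage the $t_e$ are invertible and $\varepsilon(\gamma)$ is an arbitrary unit. So the curve is smooth, and $s_a$ is an arbitrary section with divisor $\alpha x$. This is the complement of the zero section in $\Hf_U^\circ$. By Proposition~\ref{prop: regular}, $\Lf_U$ and $\Hf_U$ are reduced closed subschemes of $\Vf_U$ with a common dense subset, and so they are equal.

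Finally, $\Lf^{\sat}_U\to\Lf_U$ is a smooth base change of the normalisation $\Spec\Bbbk[Q^{\sat}]\to\Spec\Bbbk[Q]$.
\end{proof}

\begin{remark}\label{rmk: saturation}
The saturation can be non-trivial. Let $C_0$ have a marked component of degree $0$ meeting two components of degree $3$; this occurs for conics relative to a plane cubic. Then $Q$ is generated by $l_1,l_2,c_1,c_2$ with $c_i=\gamma-3l_i$. The element $q=\gamma-2l_1-l_2$ does not lie in $Q$, whereas $3q=2c_1+c_2$ does.

Here $\Spec\Bbbk[Q]$ is a hypersurface, but its normalisation is not a local complete intersection. Indeed, in co-ordinates $(l_1,l_2,\gamma)$ the dual cone has primitive rays $(0,0,1)$, $(1,0,3)$, $(0,1,3)$, $(1,1,3)$. These do not lie in an affine plane, so the normalisation is not Gorenstein. The complete intersection presentation used to define and compute $\LogOb$ in \cite{BN} thus belongs to $\Lf$ rather than to $\Lf^{\sat}$.
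\end{remark}

\section{Obstruction bundle and virtual push-forward}\label{sec: pushforward}

\noindent We return to the setting of \S\ref{sec: intro statement} and assume that $\OO_X(D)$ is convex. Equivalently, $D$ has non-negative degree on every rational curve, since a curve of negative degree has a double cover with non-zero $H^1$. Put $Y=X\times\Aaff^1$. The bundle $\OO_Y(Z)$ is the pullback of $\OO_X(D)$, so the pair $(f^\star\OO_Y(Z),f^\star s_Z)$ defines a morphism
\[ u\colon\Kup(Y)=\Kup(X)\times\Aaff^1\to\Vf. \]
The bundles $V$ and $F$ pull back to the bundles $\pi_\star f^\star\OO_X(D)$ and $F$ of Theorem~\ref{thm: A}.

Let $\Lf'$ denote $\Lf^{\sat}$ or $\Lf$, according as one works with saturated or with fine logarithmic maps. Since $\Xcal\to\Acal$ is strict, a logarithmic map to $\Xcal$ is a map to $Y$ together with a logarithmic enhancement of the induced map to $\Acal$. Theorem~\ref{thm: zero locus} therefore gives cartesian squares
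\begin{equation}\label{eqn: diagram}
\begin{tikzcd}
\Klog(\Xcal)\ar[r,"\nu"]\ar[d]\ar[rd,phantom,"\square"] & \Hup\ar[r,hook]\ar[d]\ar[rd,phantom,"\square"] & \Kup(Y)\ar[d,"u"]\\
\Lf'\ar[r] & \Hf\ar[r,hook,"j"] & \Vf.
\end{tikzcd}
\end{equation}
The fibre of the top row over $t\in\Aaff^1$ is $\Klog(\Xcal_t)\to\Hup_t\subseteq\Kup(X)$, where $\Hup_t$ is the zero locus of the section $\nabla(f^\star s_{Z_t})$ of $F$.

\subsection{Virtual classes}\label{sec: virtual classes}
A perfect obstruction theory for a morphism $g$ of Deligne--Mumford type defines a refined pullback $g^!$. We use three general properties.
\begin{enumerate}
\item[(V1)] The operation $g^!$ is compatible with base change, commutes with push-forward along finite morphisms, and commutes with other virtual pullbacks \cite[Theorems~4.1 and~4.3]{Manolache}.
\item[(V2)] If obstruction theories for $g$, $h$ and $h\circ g$ form an exact triangle compatible with the triangle of cotangent complexes, then $(h\circ g)^!=g^!h^!$ \cite[Theorem~4.8]{Manolache}.
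\item[(V3)] Let $\mathfrak{B}'\to\mathfrak{B}$ be a smooth morphism of smooth pure-dimensional Artin stacks, and consider a Deligne--Mumford stack over $\mathfrak{B}'$. Perfect obstruction theories $\EE$ over $\mathfrak{B}$ and $\EE'$ over $\mathfrak{B}'$ which form a compatible triangle $\LL_{\mathfrak{B}'|\mathfrak{B}}\to\EE\to\EE'$ induce the same absolute obstruction theory, and hence the same virtual class \cite[Proposition~3]{KKP}.
\end{enumerate}

Since $Y$ and $Z$ are smooth, the morphism $Y\to\Acal$ is smooth, with relative tangent bundle $\T^{\log}_\Xcal$. The morphism $u$ parametrises lifts along $Y\to\Acal$, and so carries the usual perfect obstruction theory $\EE_u=(\Rder\pi_\star f^\star\T^{\log}_\Xcal)^\vee$. The following is standard; compare \cite[\S1.6]{AW}.

\begin{lemma}\label{lem: pullback}
We have $u^![\Lf']=[\Klog(\Xcal)]^{\virt}$ and $u^![\Vf]=[\Kup(Y)]^{\virt}$.
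\end{lemma}

\begin{proof}
By \eqref{eqn: etale}, obstruction theories over $\Lf'$ and over $\Log\Mf$ are the same thing, and the base change of $\EE_u$ is the one which defines $[\Klog(\Xcal)]^{\virt}$ in \cite[\S5]{GS}. This gives the first identity.

For the second, apply $\Rder\pi_\star f^\star$ to the triangle $\T^{\log}_\Xcal\to\T_Y\to\TT_\Acal|_Y$. The last term is $[\OO\to\OO_Y(Z)]$ in degrees $-1$ and $0$, and it becomes $[\OO\to V]=\TT_{\Vf|\Mf}$. Dualising gives a triangle $\LL_{\Vf|\Mf}\to\EE_{\Kup(Y)|\Mf}\to\EE_u$. This is compatible with the cotangent complexes, because the obstruction theory of a mapping stack is functorial in the target. Now apply (V3).
\end{proof}

We next recall the class on a fibre, following \cite[\S2]{BN}. Since $\Rder\pi_\star\OO=\OO$, the differential of $\Xcal\to\Aaff^1$ induces a map $\Omega_{\Aaff^1}\to\EE_u$ on $\Klog(\Xcal)$, lifting the natural map to the cotangent complex. Its cone is perfect in degrees $[-1,0]$, and by the Four Lemma is an obstruction theory for
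\[ \rho\colon\Klog(\Xcal)\to\Log\Mf\times\Aaff^1. \]
By definition $[\Klog(\Xcal_t)]^{\virt}=\rho^![\Log\Mf\times\{t\}]$. Writing $i_t\colon\{t\}\to\Aaff^1$ for the inclusion, (V1) and (V2) give:
\begin{equation}\label{eqn: fibre}
[\Klog(\Xcal_t)]^{\virt}=i_t^!\rho^![\Log\Mf\times\Aaff^1]=i_t^![\Klog(\Xcal)]^{\virt}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm: A}}
We prove \eqref{eqn: main} in a form which remembers the support.

\begin{theorem}\label{thm: pushforward}
For every $t\in\Aaff^1$ we have
\[ \nu_\star[\Klog(\Xcal_t)]^{\virt}=j^![\Kup(X)]^{\virt} \]
in the Chow group of $\Hup_t$. Consequently $\iota_\star[\Klog(\Xcal_t)]^{\virt}=\e(F)\cap[\Kup(X)]^{\virt}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm: zero locus} the class $[\Lf']$ pushes forward to $[\Hf]$, and by Proposition~\ref{prop: regular} we have $[\Hf]=j^![\Vf]$. Applying (V1) and Lemma~\ref{lem: pullback} to \eqref{eqn: diagram} gives:
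\[ \nu_\star[\Klog(\Xcal)]^{\virt}=u^![\Hf]=u^!j^![\Vf]=j^!u^![\Vf]=j^![\Kup(Y)]^{\virt}. \]
In genus zero $[\Kup(Y)]^{\virt}=[\Kup(X)]^{\virt}\times[\Aaff^1]$. The first claim follows on applying $i_t^!$ and using \eqref{eqn: fibre}. Since $j$ is the zero locus of a regular section of $F$, the operation $j^!$ is the localised Euler class of $F$. Pushing forward to $\Kup(X)$ gives the second claim.
\end{proof}

It remains to treat $\LogOb$. By definition (see \S\ref{sec: relation BN}) it is pulled back from the class $\TT_{\Log\Mf|\Mf}|_{\Lf}+\OO$ on $\Lf$, for which we use the same name.

\begin{proposition}\label{prop: LogOb}
The complex $\TT_{\Log\Mf|\Mf}|_{\Lf}$ is perfect, and $\LogOb=V-F$ in the K-theory of $\Lf$.
\end{proposition}

\begin{proof}
By \eqref{eqn: etale} and Theorem~\ref{thm: zero locus}, the complex in question is $\TT_{\Hf|\Mf}$. The three morphisms
\[ \Hf\to\Vf\to\Pf\to\Mf \]
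have tangent complexes $F[-1]$, $V$ and $\OO[1]$, by Proposition~\ref{prop: regular} and \eqref{eqn: Picard tangent}. Hence $\TT_{\Hf|\Mf}$ is perfect of class $V-F-\OO$.
\end{proof}

The zero section of $L$ is horizontal, so there is also a morphism $\Kup(X)\to\Pf\to\Hf=\Lf$. Pulling back along it extends $\LogOb$ to all of $\Kup(X)$, and the identity $F+\LogOb=\pi_\star f^\star\OO_X(D)$ holds there as well as on $\Klog(\Xcal_t)$. For any presentation $\LogOb=A-B$ by vector bundles, $F\oplus A$ and $V\oplus B$ have the same K-theory class, so $\e(F)\e(A)=\e(V)\e(B)$. This is \eqref{eqn: Euler}, and the proof of Theorem~\ref{thm: A} is complete.\medskip

\noindent\textbf{Main example.} Let a smooth plane cubic degenerate to the toric boundary $\Delta\subseteq\PP^2$. The section $\nabla(f^\star s_\Delta)$ is invariant under the dense torus of $\PP^2$. By Theorem~\ref{thm: pushforward}, the contribution of each connected component of $\Hup_0$ may therefore be computed by localising $\e(F)$ at the fixed loci it contains, as is done in \cite[\S5]{BN}. For instance, take a totally ramified cover of a co-ordinate line with $x$ at one of the two fixed points. Then $V\to F$ is surjective, and its kernel is spanned by a section which does not vanish at the other fixed point. So $\e(\LogOb)$ is the weight of $\OO_{\PP^2}(\Delta)$ at that point, in agreement with the tropical calculation in \cite[\S5.3]{BN}.

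\subsection{Two consequences}
The first extends \cite[Theorem~C]{BN} to every fibre.

\begin{corollary}\label{cor: POT}
For fine logarithmic maps, the morphism $\psi\colon\Klog(\Xcal_t)\to\Mf$ has a perfect obstruction theory with $\psi^![\Mf]=[\Klog(\Xcal_t)]^{\virt}$.
\end{corollary}

\begin{proof}
In this case $\Klog(\Xcal_t)=\Hup_t$. On this space let $\EE_\psi$ be the cone of the composite
\[ F^\vee\to\LL_{\Vf|\Mf}\to\EE_{\Kup(X)|\Mf}, \]
in which the first map is the conormal map of $j$ and the second is induced by $X\to\Acal$. This cone is perfect in degrees $[-1,0]$. The composite lies over the connecting map $\LL_{\Hup_t|\Kup(X)}[-1]\to\LL_{\Kup(X)|\Mf}$, so the triangle $\EE_{\Kup(X)|\Mf}\to\EE_\psi\to F^\vee[1]$ maps to the triangle of cotangent complexes. By the Four Lemma $\EE_\psi$ is an obstruction theory, and by (V2) we have $\psi^![\Mf]=j^![\Kup(X)]^{\virt}$. Now apply Theorem~\ref{thm: pushforward}.
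\end{proof}

The second is the one-marked form of the local/logarithmic correspondence \cite{vGGR}.

\begin{corollary}\label{cor: local log}
Let $D\subseteq X$ be a smooth nef divisor with $\alpha=D\cdot\beta>0$. Then:
\[ \iota_\star[\Klog(X|D)]^{\virt}=(-1)^{\alpha-1}\ev_x^\star(D)\cdot\e\big(\mathrm{R}^1\pi_\star f^\star\OO_X(-D)\big)\cap[\Kup(X)]^{\virt}. \]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm: A} to $Z=D\times\Aaff^1$. The bundle $f^\star\OO_X(-D)$ has no sections on any fibre, so the residue at $x$ and Serre duality give an exact sequence:
\[ 0\to\big(\mathrm{R}^1\pi_\star f^\star\OO_X(-D)\big)^\vee\to F\to\ev_x^\star\OO_X(D)\to0. \]
The first term has rank $\alpha-1$, and the formula follows by taking Euler classes.
\end{proof}

\end{document}
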